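\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Divisors of polynomials]{A short proof of the Ford--Qian theorem on divisors of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an irreducible polynomial $F$ with integer coefficients, let $H_F(x,y,z)$ count the $n\le x$ for which some integer in $(y,z]$ divides $F(n)$. Ford and Qian proved that $H_F(x,y,z)$ has the same order as its classical counterpart $H(x,y,z)$ when $y\le x^{1-\delta}$ and $y+y/\log^C y\le z\le y^2$. We give a short proof that needs no prior estimate for $H(x,y,z)$ and no estimates for order statistics. Both functions are compared with a single Poisson sum, by means of two telescoping inequalities for the cyclic shifts of a random walk.
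\end{abstract}

\maketitle

\section{Introduction}

Fix an irreducible polynomial $F\in\ZZ[t]$ of degree $g\ge1$, and write
\[
H_F(x,y,z)=\#\{1\le n\le x:\ d\mid F(n)\text{ for some }d\in(y,z]\}.
\]
For $F(t)=t$ this is the function $H(x,y,z)$ studied by Besicovitch and Erd\H os. Its order of magnitude was found by Ford \cite{F1}. For instance, $H(x,y,2y)\asymp x(\log y)^{-\cE}(\log\log y)^{-3/2}$ for $10\le y\le\sqrt x$, where
\[
\cE=1-\frac{1+\log\log2}{\log2}=0.08607\ldots.
\]

Polynomials of higher degree enter through Chebyshev's problem on the greatest prime factor of $\prod_{n\le x}F(n)$; see Erd\H os and Schinzel \cite{ES}. For $y\le x^{1-\delta}$ and $y+y/\log^Cy\le z\le 2y$, Tenenbaum \cite{T} estimated $H_F(x,y,z)$ to within a factor $\exp\{O(\sqrt{\log\log y\log\log\log y})\}$. Ford and Qian \cite[Theorem 1]{FQ} removed this factor by proving \eqref{FQ} below. They reduce the problem to integrals involving uniform order statistics, for which they appeal to the proofs of Lemmas 3.7 and 4.8, and to Lemma 4.9, of \cite{F1}. Such integrals also underlie the recent work of Schlitt \cite{S} and of Ford, Gabdullin and Pratt \cite{FGP} on related questions.

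We give a direct proof of the theorem of Ford and Qian. Define $\eta$, $T$ and the integer $v$ by
\begin{equation}\label{params}
z=e^\eta y,\qquad T=1+\eta,\qquad 2^{v-1}T\le\log z<2^vT,
\end{equation}
and put
\[
R(y,z)=4^{-v}\sum_{k>v}\frac{k-v}{v}\cdot\frac{(v\log4)^k}{k!}\,\min(\eta,2^{v-k}).
\]

\begin{theorem}\label{main}
Let $F\in\ZZ[t]$ be irreducible of degree $g\ge1$, and let $0<\delta<1<C$. There is a number $y_0=y_0(F,\delta,C)$ such that, for $y_0\le y\le x^{1-\delta}$ and $y+y/\log^Cy\le z\le y^2$,
\begin{equation}\label{HR}
H_F(x,y,z)\ll xR(y,z)\ll H_F(x,y,z)-H_F(x/2,y,z).
\end{equation}
Consequently, in the same range,
\begin{equation}\label{FQ}
H_F(x,y,z)\ll H(x,y,z)\ll H_F(x,y,z)-H_F(x/2,y,z).
\end{equation}
The implied constants depend only on $F$, $\delta$ and $C$.
\end{theorem}

Only \eqref{HR} needs proof, since its case $F(t)=t$ gives $H(x,y,z)\asymp xR(y,z)$. In particular we do not assume Ford's estimate, and we recover it along with the polynomial case.

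\begin{corollary}\label{cor}
For $y_0\le y\le x^{1-\delta}$,
\[
H_F(x,y,2y)\asymp\frac{x}{(\log y)^{\cE}(\log\log y)^{3/2}}.
\]
\end{corollary}

The proof quotes four classical results: the boundedness of the number of roots of $F$ modulo prime powers, the prime ideal theorem, the fundamental lemma of the sieve, and Harris's correlation inequality.

We keep the framework of \cite{F1,F2,FQ}, namely the function $L(a)$, the grouping of primes into blocks, and the count of pairs of close divisors. The closest precedent for our lower bound is \cite[\S2]{F2}, where Ford treats $H(x,y,2y)$ by averaging over the cyclic shifts of a path ending at height $0$. The upper bound in \cite{F2} still goes through order statistics. A Poisson sum similar to $R(y,z)$ appears in \cite{S}, and Green and Sawhney \cite{GS} use random walks to obtain an asymptotic formula in the analogous problem for permutations.

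The savings come from three sources. First, Lemma \ref{cycle} gives matching upper and lower bounds for a path ending at any positive height. It replaces the order statistics in both directions, and lets us treat short and long intervals $(y,z]$ together. Second, Harris's inequality disposes of the small primes, which require a separate analysis in \cite{F1,FQ} when $\eta$ is small. Third, in the upper bound the loss from sieving to a low level is recorded in a multiplicative weight (Lemma \ref{split}), and such weights are harmless (Lemma \ref{stable}). The lower bound is proved in Section \ref{sec:lower}, and the upper bound in Sections \ref{sec:upper1} and \ref{sec:upper2}.

\section{Preliminaries}

\subsection{Notation}
The letters $p$ and $q$ are reserved for primes. Implied constants may depend on $F,\delta,C$, and $y$ is large in terms of these. We write $P^+(n)$ and $P^-(n)$ for the greatest and least prime factors of $n$, with $P^+(1)=0$ and $P^-(1)=\infty$. The number of divisors of $n$ is $\tau(n)$, and $\tau(n;y,z)$ of them lie in $(y,z]$. The squarefree integers with all prime factors in $(s,t]$ form the set $\sP(s,t)$. For an event $\cA$, $\EE[X;\cA]$ means $\EE[X\mathbf 1_{\cA}]$.

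Let $\rho(m)$ be the number of roots of $F$ modulo $m$. This function is multiplicative, and $\rho(p^\nu)\ll1$ uniformly in $p$ and $\nu$ \cite[Theorems 42, 52, 54]{N}. Fix $D\ge2g$ such that $\rho(p)\le g$ for all $p>D$.

In the range of Theorem \ref{main} we have $(\log y)^{-C}\ll\eta\le\log y$, $v\ge1$ and $2^vT\asymp\log y$. If $z\ge y^{1+\delta/2}$, then $v\ll1$ and $\eta\ge1$, so $R(y,z)\asymp1$. For such $z$ the upper bound in \eqref{HR} is trivial, and the lower bound follows by monotonicity from the case $z=y^{1+\delta/2}$. We therefore assume from now on that
\[
z\le y^{1+\delta/2}.
\]

Following \cite{F1}, let
\[
\sL(a)=\bigcup_{d\mid a}[\log d-\eta,\log d),\qquad L(a)=\operatorname{meas}\sL(a).
\]
Thus $\log(y/p)\in\sL(a)$ if and only if $y<pd\le z$ for some $d\mid a$. The set $\sL(a)$ lies in $[-\eta,\log a)$, and $\sL(ab)$ is a union of $\tau(b)$ translates of $\sL(a)$. Hence, for all positive integers $a$ and $b$,
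\begin{equation}\label{L}
L(1)=\eta,\qquad L(a)\le\eta+\log a,\qquad L(ab)\le\tau(b)L(a).
\end{equation}

\subsection{Background lemmata}
The first lemma follows by partial summation from Landau's prime ideal theorem \cite[Satz 190]{La}.

\begin{lemma}\label{PIT}
There are constants $c_1,c_2$ such that, for every $A>0$ and $t\ge2$,
\begin{align*}
\sum_{p\le t}\frac{\rho(p)\log p}{p}&=\log t+c_1+O_A\big((\log t)^{-A}\big),\\
\sum_{p\le t}\frac{\rho(p)}{p}&=\log\log t+c_2+O_A\big((\log t)^{-A}\big).
\end{align*}
\end{lemma}

\begin{lemma}\label{sieve}
There is a constant $\eps\in(0,\delta/4]$ with the following property. Let $m\le y^{1+\delta}$ and $1<w\le x^\eps$. The number of $n\le x$ such that $m\mid F(n)$, and such that every prime factor of $F(n)$ in $(D,w]$ divides $m$, is
\[
\asymp\frac{x\rho(m)}{m}\prod_{\substack{D<q\le w\\ q\nmid m}}\Big(1-\frac{\rho(q)}q\Big).
\]
The same holds with $n$ restricted to $(x/2,x]$.
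\end{lemma}

\begin{proof}
We use the fundamental lemma \cite[Theorem 2.5]{HaR} in the following form. From $N$ consecutive integers remove $r(q)\le\min(g,q/2)$ residue classes modulo each prime $q\le w$. If $N$ and $\log N/\log w$ are large in terms of $g$, then $\asymp N\prod_{q\le w}(1-r(q)/q)$ integers remain.

In either range, the $n$ with $m\mid F(n)$ form $\rho(m)$ progressions modulo $m$. Each has $N\asymp x/m\ge x^{\delta^2}$ terms. For $q\in(D,w]$ with $q\nmid m$, the condition $q\nmid F(n)$ removes exactly $\rho(q)$ classes modulo $q$ from the indices of the terms. The lemma follows if $\eps$ is small enough.
\end{proof}

We fix this $\eps$, and put $Y=\exp\sqrt{\log y}$.

\begin{lemma}\label{primesum}
For every positive integer $a$,
\[
\sum_{\substack{p>Y\\ \log(y/p)\in\sL(a)}}\frac{\rho(p)\log p}{p}\ll L(a).
\]
If $a\le\sqrt y$, then the sum is $\asymp L(a)$.
\end{lemma}

\begin{proof}
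The second condition of summation places $\log p$ in a union of at most $L(a)/\eta$ disjoint intervals, of total length $L(a)$. Intersect these with $(\log Y,\infty)$, which changes nothing if $a\le\sqrt y$. By Lemma \ref{PIT} with $A=2C+2$, each resulting interval contributes its length plus $O(\eta/\log y)$.
\end{proof}

Call a multiplicative function $f\ge0$ \emph{admissible} if $f(a)=0$ whenever $P^+(a)>z$, and
\[
\sum_{p\le z}\bigg(\Big|f(p)-\frac{\rho(p)}p\Big|+\sum_{\nu\ge2}\nu f(p^\nu)\bigg)\ll1.
\]
Put
\[
M(f)=\sum_{a\ge1}f(a)L(a),\qquad M=\sum_{a\in\sP(1,z)}\frac{\rho(a)L(a)}{a}.
\]
The term $a=1$ shows that $M\ge\eta$.

\begin{lemma}\label{stable}
If $f$ is admissible, then $M(f)\asymp M$.
\end{lemma}

\begin{proof}
The weight defining $M$ is admissible, so it suffices to show that $M(f)\ll M(f')$ for any admissible $f,f'$. Let $h$ be multiplicative with $h(p)=|f(p)-f'(p)|$ and $h(p^\nu)=f(p^\nu)$ for $\nu\ge2$. Then $f\le f'*h$ at prime powers, and hence everywhere. By \eqref{L},
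\[
M(f)\le\sum_{a,b}f'(a)h(b)L(ab)\le M(f')\prod_{p\le z}\Big(1+\sum_{\nu\ge1}(\nu+1)h(p^\nu)\Big)\ll M(f').\qedhere
\]
\end{proof}

Part (i) of the next lemma is the classical ballot inequality, with the cyclic proof that goes back to Dvoretzky and Motzkin \cite{DM}. Part (ii) gains a factor of order $s$ over \cite[Lemma 2.4]{F2}. For related identities in continuous time, see Chaumont, Hobson and Yor \cite{CHY}.

\begin{lemma}\label{cycle}
Let $Z_0=0,Z_1,\ldots,Z_n$ be a random walk with independent, identically distributed integer steps. If $s\ge1$ and $\PP(Z_n=s)>0$, then
\begin{align*}
\text{\rm(i)}\quad&\PP\big(Z_n>Z_j\text{ for }0\le j<n\ \big|\ Z_n=s\big)\le\frac sn,\\
\text{\rm(ii)}\quad&\EE\bigg[\frac{2^{Z_n}}{2^{Z_0}+\cdots+2^{Z_{n-1}}}\ \bigg|\ Z_n=s\bigg]\ge\frac{s\log2}{n}.
\end{align*}
\end{lemma}

\begin{proof}
Take an integer path $u_0=0,u_1,\ldots,u_n=s$ and extend it to all $j\in\ZZ$ by $u_{j+n}=u_j+s$. Cyclic permutations of the steps preserve the conditional law of the walk. Averaging over them, we see that it is enough to prove
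\begin{equation}\label{cyc}
\sum_{i=1}^n\mathbf 1\big[u_i>\max(u_{i-n},\ldots,u_{i-1})\big]\le s,\qquad
\sum_{i=1}^n\frac{2^{u_i}}{2^{u_{i-n}}+\cdots+2^{u_{i-1}}}\ge s\log2.
\end{equation}
Put
\[
m_i=\max_{-\infty<j\le i}u_j,\qquad t_i=\sum_{-\infty<j\le i}2^{u_j}.
\]
Since $s>0$, these are finite, and $m_{i-1}=\max(u_{i-n},\ldots,u_{i-1})$. Also $m_n=m_0+s$ and $t_n=2^st_0$. The $i$th term of the first sum in \eqref{cyc} is at most $m_i-m_{i-1}$. The $i$th term of the second is at least $t_i/t_{i-1}-1\ge\log t_i-\log t_{i-1}$. Both bounds telescope.
\end{proof}

\subsection{A random integer}
Let
\[
E_0=\{p:\log p\le T\},\qquad E_j=\{p:2^{j-1}T<\log p\le2^jT\}\quad(1\le j<v).
\]
These sets are nonempty by Bertrand's postulate. For $j\ge1$, Lemma \ref{PIT} gives $\sum_{p\in E_j}\rho(p)/p=\log2+O(8^{-j})$. So we may choose weights $\pi_p\ge0$ with
\begin{equation}\label{pi}
\sum_{p\in E_j}\pi_p=\log2,\qquad\sum_{p\in E_j}\Big|\pi_p-\frac{\rho(p)}p\Big|\ll8^{-j}\qquad(1\le j<v).
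\end{equation}
Indeed, rescale the numbers $\rho(p)/p$ on $E_j$ or, if they all vanish, put the whole weight on one prime. Set $\pi_p=\rho(p)/p$ on $E_0$, and $\pi_p=0$ for all remaining primes.

Let $\bb=(b_1,b_2,\ldots)$ be a sequence of independent Poisson variables of mean $\lambda=\log4$. Write
\[
B_j=b_1+\cdots+b_j,\qquad S_j=B_j-j,\qquad K=B_{v-1},
\]
with $B_0=S_0=0$. Given $\bb$, choose primes $p_1,\ldots,p_K$ independently, where for $B_{j-1}<i\le B_j$ the prime $p_i$ takes the value $p\in E_j$ with probability $\pi_p/\log2$. Repetitions are allowed. Independently of all this, let $a_0=\prod_{p\in E_0}p^{\nu_p}$, where the $\nu_p$ are independent Poisson variables of means $\pi_p$. Our random integer is
\[
\ba=a_0p_1\cdots p_K.
\]
We also define
\[
\phi(s)=\min(\eta,2^{-s}),\qquad R_n=\sum_{s\ge1}\frac sn\,\phi(s)\,\PP(S_n=s)\quad(n\ge1),
\]
so that $R(y,z)=R_v$.

\begin{lemma}\label{model}
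We have $M/\log^2y\asymp T^{-1}\EE[2^{-K}L(\ba)]$.
\end{lemma}

\begin{proof}
Let $f$ be multiplicative with $f(p^\nu)=\pi_p^\nu/\nu!$. The primes outside $E_0,\ldots,E_{v-1}$ exceed $\sqrt z$, so \eqref{pi} gives $\sum_{p\le z}|\pi_p-\rho(p)/p|\ll1$. As $\pi_p\le1$, this implies $\sum_p\pi_p^2\ll1$. Hence $f$ is admissible.

The exponents of the primes in $\ba$ are independent Poisson variables, of mean $\pi_p$ on $E_0$ and $2\pi_p$ elsewhere. Therefore, for every $a$,
\[
f(a)=4^{v-1}\exp\Big(\sum_{p\in E_0}\pi_p\Big)\,\EE[2^{-K};\ \ba=a].
\]
The factor in front of the expectation is $\asymp4^vT\asymp T^{-1}\log^2y$. Multiply by $L(a)$, sum over $a$, and apply Lemma \ref{stable}.
\end{proof}

\section{Lower bound}\label{sec:lower}

We begin by passing from $H_F$ to $M$. This step is the argument of \cite[Proposition 3.1]{FQ}, which we include for completeness.

\begin{proposition}\label{lowerM}
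We have $H_F(x,y,z)-H_F(x/2,y,z)\gg xM/\log^2y$.
\end{proposition}

\begin{proof}
Let $\sP=\sP(D,y^{\eps/5})$. The function $f$ equal to $\rho(a)/a$ on $\sP$ and to $0$ elsewhere is admissible. Writing $\log a=\sum_{p\mid a}\log p$ and using \eqref{L} and Lemma \ref{PIT}, we get
\[
\sum_af(a)L(a)\log a\le2M(f)\sum_{p\le y^{\eps/5}}\frac{\rho(p)\log p}p\le\frac{\eps\log y}2M(f).
\]
Hence
\begin{equation}\label{trunc}
\sum_{a\le y^\eps}f(a)L(a)\ge\tfrac12M(f)\gg M.
\end{equation}

Suppose that $a\in\sP$, $a\le y^\eps$ and $\log(y/p)\in\sL(a)$. Then $y^{1-\eps}<p\le z$, so $p\nmid a$ and $ap\le y^{1+\delta}$. Let $\mathcal N(a,p)$ be the set of $n\in(x/2,x]$ counted in Lemma \ref{sieve} with $m=ap$ and $w=\min(z,x^\eps)$. For each such $n$, $F(n)$ has a divisor in $(y,z]$, and
\[
|\mathcal N(a,p)|\gg\frac{x}{\log y}f(a)\frac{\rho(p)}p\gg\frac x{\log^2y}f(a)\frac{\rho(p)\log p}p.
\]

A given $n$ lies in $O(1)$ of these sets. Indeed, $a$ must be the product of the primes in $(D,y^{\eps/5}]$ that divide $F(n)$. If $p\le w$, then $p$ is the only prime factor of $F(n)$ in $(y^\eps,w]$. If $p>w$, then $p>x^\eps$, and $F(n)$ has $O(1)$ such prime factors because $0<|F(n)|\ll x^g$. Now sum over $p$ by Lemma \ref{primesum}, and over $a$ by \eqref{trunc}.
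\end{proof}

Next we bound $L(\ba)$ from below by the second moment method, as in \cite[\S2]{F2}. Put
\[
U=\sum_{0\le j<v}2^{S_j},\qquad V=\sum_{1\le j<v}2^{B_j}8^{-j}.
\]

\begin{lemma}\label{second}
We have
\[
\EE[2^{-K}L(\ba)\mid\bb]\gg\frac{T\min(\eta,1/U)}{1+V}.
\]
\end{lemma}

\begin{proof}
Condition on $\bb$ throughout. For $I\subseteq\{1,\ldots,K\}$ let $d_I=\prod_{i\in I}p_i$, and let $N(u)$ be the number of $I$ with $\log d_I-\eta\le u<\log d_I$. Then $N$ vanishes outside $\sL(\ba)$, and
\[
\int N=2^K\eta,\qquad\int N^2\le\eta\,\#\{(I,I'):|\log(d_I/d_{I'})|\le\eta\}.
\]
There are $2^K$ pairs with $I=I'$. For any other pair, let $i$ be the largest element of the symmetric difference, and define $j$ by $B_{j-1}<i\le B_j$. At most $2^{K+B_j}$ pairs give a particular $j$. Once all the primes except $p_i$ are fixed, the inequality $|\log(d_I/d_{I'})|\le\eta$ confines $\log p_i$ to an interval of length $2\eta$. By Lemma \ref{PIT} and \eqref{pi}, this has probability $\ll\eta/(2^jT)+8^{-j}$. Thus
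\[
\EE\int N^2\ll2^K\eta\,(1+\eta U/T+V)\le2^K\eta\,(1+\eta U/T)(1+V).
\]
The Cauchy--Schwarz inequality gives $(2^K\eta)^2\le\EE L(\ba)\cdot\EE\int N^2$. It remains to note that, since $U\ge1$,
\[
\frac{\eta}{1+\eta U/T}=\frac{T}{1/\eta+1+U}\ge\frac T3\min(\eta,1/U).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Harris's inequality \cite[Theorem 2.15]{BLM} states that $\EE[h_1h_2]\ge\EE h_1\,\EE h_2$ if $h_1,h_2$ are bounded functions of finitely many independent real random variables, both nonincreasing in each variable. It applies to $\min(\eta,1/U)$ and $1/(1+V)$, as functions of $b_1,\ldots,b_{v-1}$. Since $\EE2^{b_j}=4$, we have $\EE V\le\sum_{j\ge1}2^{-j}=1$, and so $\EE[1/(1+V)]\ge1/2$ by Jensen's inequality. Lemma \ref{second} therefore gives
\[
\EE[2^{-K}L(\ba)]\gg T\,\EE\min(\eta,1/U).
\]
On the other hand, $2^{S_v}\le2^{b_v}U$, and $b_v$ is independent of $U$. So Lemma \ref{cycle}\,(ii) yields
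\[
R_v\log2\le\EE\,\frac{\phi(S_v)2^{S_v}}{U}=\EE\,\frac{\min(\eta2^{S_v},1)}U\le\EE\big[2^{b_v}\min(\eta,1/U)\big]=4\,\EE\min(\eta,1/U).
\]
Hence $\EE[2^{-K}L(\ba)]\gg TR_v$. Lemma \ref{model} and Proposition \ref{lowerM} now give the second inequality in \eqref{HR}.
\end{proof}

\section{The upper bound in Theorem \ref{main}, Part I}\label{sec:upper1}

This section proves the counterpart of Proposition \ref{lowerM}.

\begin{proposition}\label{upperM}
We have $H_F(x,y,z)\ll xM/\log^2y$.
\end{proposition}

\subsection{A weight for the level of sieving}
We enlarge a divisor of $F(n)$ by the smallest remaining prime factors, and sieve what is left. The device is due to Erd\H os \cite{E} and is also used in \cite[\S4]{FQ}. What shortens the argument here is that the level of sieving can be measured by a multiplicative function. Put
\[
X=y^\eps,\qquad\theta(m)=\prod_{p^\nu\|m}\bigg(1+\nu\sqrt{\frac{\log p}{\log X}}\bigg)^2.
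\]

\begin{lemma}\label{split}
If a positive integer $N$ has a divisor in $(y,z]$, then it has a divisor $m$ with
\[
\tau(m;y,z)\ge1,\qquad m\le y^{1+\delta},\qquad P^+(m)\le z,\qquad P^-(N/m)>X^{1/\theta(m)}.
\]
\end{lemma}

\begin{proof}
Let $d\mid N$ with $y<d\le z$. List the prime factors of $N/d$ that are at most $X$, with multiplicity, as $q_1\le q_2\le\cdots$. Take $m=dq_1\cdots q_r$, where $r$ is least such that $q_1\cdots q_r>X$. If there is no such $r$, use the whole list. The first three properties hold, since $m\le zX^2\le y^{1+\delta}$.

If there is no such $r$, then $P^-(N/m)>X$ and we are done. Otherwise $P^-(N/m)\ge q_r$, and
\[
\log X<\sum_{i\le r}\log q_i\le\sqrt{\log q_r}\,\sum_{i\le r}\sqrt{\log q_i}\le\sqrt{\log q_r}\,\sqrt{\theta(m)\log X}.
\]
This says that $q_r>X^{1/\theta(m)}$.
\end{proof}

\subsection{Proof of Proposition \ref{upperM}}
Let
\[
f(m)=\frac{\rho(m)\theta(m)}m\prod_{\substack{p\mid m\\ p>D}}\Big(1-\frac{\rho(p)}p\Big)^{-1}
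\]
if $P^+(m)\le z$, and $f(m)=0$ otherwise. For $p\le z$ we have
\begin{equation}\label{fp}
f(p)=\frac{\rho(p)}p\bigg(1+O\bigg(\frac1p+\sqrt{\frac{\log p}{\log y}}\bigg)\bigg)\ll\frac{\rho(p)}p,\qquad f(p^\nu)\ll\frac{\nu^2}{p^\nu}.
\end{equation}
Since $\sum_{p\le z}\sqrt{\log p}/p\ll\sqrt{\log y}$, the function $f$ is admissible.

At most one $n$ has $F(n)=0$. For the other $n$ counted by $H_F(x,y,z)$, apply Lemma \ref{split} to $|F(n)|$. Then count the $n$ belonging to a given $m$ by Lemma \ref{sieve}, with $w=X^{1/\theta(m)}$. As $\prod_{D<q\le w}(1-\rho(q)/q)\ll1/\log w$ for all $w>1$, we obtain
\begin{equation}\label{Hf}
H_F(x,y,z)\ll1+\frac x{\log y}\sum_{\tau(m;y,z)\ge1}f(m).
\end{equation}

Write $m=m_1m_2$, where $m_2$ is the product of the primes $p>Y$ with $p\,\|\,m$. We remove the terms with $m_1>\sqrt y$ by Rankin's trick. Let $\sigma=1/\log Y\le1/4$. The function $f(m)m_1^\sigma$ is multiplicative. By \eqref{fp}, and since $p^\sigma\le e$ for $p\le Y$, its Euler factors are $1+O(1/p)$. So
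\[
\sum_{m:\,m_1>\sqrt y}f(m)\le y^{-\sigma/2}\prod_{p\le z}\big(1+O(1/p)\big)\le e^{-\frac12\sqrt{\log y}}(\log y)^{O(1)}\ll\frac\eta{\log y}.
\]

Now suppose that $m_1\le\sqrt y$ and that $d\mid m$ with $y<d\le z$. Then $(d,m_2)>\sqrt y$, so that
\[
1\le\frac2{\log y}\sum_{p\mid(d,m_2)}\log p.
\]
For each prime in this sum write $m=pa$. Then $p>Y$ and $f(m)=f(p)f(a)$. Moreover $\log(y/p)\in\sL(a)$, because $d/p$ divides $a$. By \eqref{fp} and Lemmas \ref{primesum} and \ref{stable}, these $m$ contribute to the sum in \eqref{Hf} at most
\[
\frac2{\log y}\sum_af(a)\sum_{\substack{p>Y\\ \log(y/p)\in\sL(a)}}f(p)\log p\ll\frac{M(f)}{\log y}\ll\frac M{\log y}.
\]
The proposition follows, since $M\ge\eta$ and $x\eta/\log^2y\gg1$.\qed

\section{The upper bound in Theorem \ref{main}, Part II}\label{sec:upper2}

By Proposition \ref{upperM} and Lemma \ref{model}, it remains to show that
\begin{equation}\label{goal}
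\EE[2^{-K}L(\ba)]\ll TR_v.
\end{equation}
We bound $L(\ba)$ as in \cite[Lemma 3.1]{F1}, and then cut the walk $S_j$ at its maximum. Cutting at an extremum is a standard step in the theory of branching processes in random environment; see for example \cite{GKV}. Put
\[
G_j=1+\sum_{i=1}^j2^{i-j}b_i.
\]

\begin{lemma}\label{Lupper}
For $0\le j<v$ we have $\EE[2^{-K}L(\ba)\mid\bb]\ll T\phi(S_j)G_j$.
\end{lemma}

\begin{proof}
By \eqref{L}, we have both $2^{-K}L(\ba)\le\eta\,\tau(a_0)$ and
\[
2^{-K}L(\ba)\le2^{-B_j}L(a_0p_1\cdots p_{B_j})\le2^{-B_j}\Big(\eta+\log a_0+T\sum_{i=1}^j2^ib_i\Big).
\]
Lemma \ref{PIT} gives
\[
\EE\,\tau(a_0)=\prod_{p\in E_0}(1+\pi_p)\ll T,\qquad\EE\log a_0=\sum_{p\in E_0}\pi_p\log p\ll T.
\]
So the conditional expectation is $\ll T\min(\eta,2^{-S_j}G_j)\le T\phi(S_j)G_j$.
\end{proof}

Let $\cA_j$ be the event that $S_j>S_l$ for all $0\le l<j$, and let $Q_n=\PP(S_l\le0\text{ for }0\le l\le n)$. By Stirling's formula,
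\begin{equation}\label{kappa}
\kappa_n:=\frac{\PP(S_n=0)}n=\frac{(\lambda n)^n}{4^n\,n\cdot n!}\asymp\frac{2^{-\cE n}}{n^{3/2}}\qquad(n\ge1).
\end{equation}
For $s\ge1$ we also have
\begin{equation}\label{ratio}
\frac{\PP(S_n=s)}{\PP(S_n=0)}=\lambda^s\prod_{i=1}^s\frac n{n+i},\qquad
\frac{\PP(S_n=-s)}{\PP(S_n=0)}=\lambda^{-s}\prod_{i=0}^{s-1}\frac{n-i}n\le\lambda^{-s}.
\end{equation}

\begin{lemma}\label{pieces}
For every $j\ge0$,
\[
\text{\rm(i)}\quad\EE[\phi(S_j)G_j;\cA_j]\ll R_{j+1},\qquad\qquad\text{\rm(ii)}\quad Q_j\ll\kappa_{j+1}.
\]
\end{lemma}

\begin{proof}
(i) Let $\cA_j'\supseteq\cA_j$ be the event that $S_j\ge S_l$ for all $0\le l<j$, and put $r=\EE[\phi(S_j);\cA_j']$. For any function $h\ge0$ we have the Poisson identity $\EE[b_ih(\bb)]=\lambda\EE h(\bb+\mathbf e_i)$, where $\mathbf e_i$ is the $i$th unit vector. If $1\le i\le j$, adding $\mathbf e_i$ does not increase $\phi(S_j)$, and it raises each difference $S_j-S_l$ by at most $1$. In particular, $\bb+\mathbf e_i\in\cA_j$ implies $\bb\in\cA_j'$. Hence $\EE[b_i\phi(S_j);\cA_j]\le\lambda r$, and the left side of (i) is at most $(1+2\lambda)r$.

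If $\cA_j'$ holds and $b_{j+1}=2$, then $\cA_{j+1}$ holds and $\phi(S_{j+1})\ge\frac12\phi(S_j)$. So, by independence and Lemma \ref{cycle}\,(i),
\[
r\ll\EE[\phi(S_{j+1});\cA_{j+1}]\le R_{j+1}.
\]

(ii) Let $n=j+1$. Considering the paths with $b_1=0$, and then reversing the order of the steps, we find that
\[
\tfrac14Q_j\le\PP(S_l<0\text{ for }1\le l\le n)=\PP(S_n<S_l\text{ for }0\le l<n).
\]
Apply Lemma \ref{cycle}\,(i) to the walk $-S_l$. By \eqref{ratio}, and since $\lambda>1$, the last probability is at most
\[
\sum_{s\ge1}\frac sn\,\PP(S_n=-s)\le\kappa_n\sum_{s\ge1}s\lambda^{-s}\ll\kappa_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Let $J$ be the first index at which $S_0,\ldots,S_{v-1}$ attains its maximum. Then $J=j$ if and only if $\cA_j$ holds and $S_l-S_j\le0$ for $j\le l<v$. The latter event is independent of $b_1,\ldots,b_j$ and has probability $Q_{v-1-j}$. By Lemma \ref{Lupper} with $j=J$, followed by Lemma \ref{pieces},
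\[
\frac{\EE[2^{-K}L(\ba)]}T\ll\sum_{j=0}^{v-1}\EE[\phi(S_j)G_j;\cA_j]\,Q_{v-1-j}\ll\sum_{n=1}^vR_n\kappa_{v+1-n}.
\]
By \eqref{ratio}, the quotient
\begin{equation}\label{Rkappa}
\frac{R_n}{\kappa_n}=\sum_{s\ge1}s\,\phi(s)\lambda^s\prod_{i=1}^s\frac n{n+i}
\end{equation}
increases with $n$. Hence, using \eqref{kappa},
\[
\sum_{n=1}^vR_n\kappa_{v+1-n}\le R_v\sum_{n=1}^v\frac{\kappa_n\kappa_{v+1-n}}{\kappa_v}\ll R_v\sum_{n=1}^v\Big(\frac{v}{n(v+1-n)}\Big)^{3/2}\ll R_v.
\]
This proves \eqref{goal}, and with it Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
When $z=2y$ we have $\phi(s)\lambda^s=(\log2)^s$ for $s\ge1$. So \eqref{Rkappa} gives $R_v\asymp\kappa_v$. Now use \eqref{kappa} and $2^v\asymp\log y$.
\end{proof}

\end{document}
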